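# Deciding boundedness of database schemes with functional dependencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the weak instance model, queries are answered by chasing the stored relations with the dependencies of the database scheme. A scheme is bounded if every answer follows from a bounded number of stored tuples. Boundedness has been conjectured to be undecidable even when all dependencies are functional. We show that for functional dependencies it is decidable in 2-ExpTime and coNExpTime-hard. We also prove that a bounded scheme never needs to equate two null values, so its answers can be computed with extension joins.

## 1 Introduction

The weak instance model [10,15] lets a user query several relations as if they were a single one. The stored tuples are padded with nulls and chased with the dependencies. The answer for a set $X$ of attributes, called the *window* on $X$, consists of the tuples over $X$ that appear without nulls in the result. The chase is recursive, and one would like to replace it with a fixed expression of relational algebra. This is not always possible.

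**Example 1.** Take relations over $AB$ and $BC$ with the dependency $B\to C$. The window on $ABC$ is the join of the two relations, so each answer follows from two stored tuples.

Now take relations over $AB$, $AC$ and $BC$ with the dependencies $A\to C$ and $B\to C$. Store
$$(a_1,b_1),\ (a_2,b_1),\ (a_2,b_2),\ \dots,\ (a_n,b_n)$$
over $AB$, and $(b_n,c)$ over $BC$. Then $(a_1,c)$ is in the window on $AC$, and every stored tuple is needed to derive it.

The first scheme is *bounded* and the second is not. Maier, Ullman and Vardi [13] introduced this notion and showed that it characterizes the schemes whose windows are expressible in relational algebra. Their work is also the origin of the conjecture that boundedness is undecidable even for functional dependencies (see also [3,5]). The analogous problem for datalog programs is indeed undecidable [7].

Later work concentrated on special classes. Boundedness is known for independent schemes [1,15], $\gamma$-acyclic BCNF schemes [3], independence-reducible schemes [5] and constant-time-maintainable BCNF schemes [8]. Chan and Hernández [4] gave a sufficient condition for unboundedness. Sagiv [16] proved decidability for lossless schemes whose dependencies are all full and tuple-generating. To our knowledge, no algorithm was known for arbitrary schemes with functional dependencies.

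In this paper we refute the conjecture: boundedness with respect to functional dependencies is decidable in 2-ExpTime. We make no assumption on normal forms, losslessness or embedding of the dependencies. We also show that the problem is coNExpTime-hard.

The main difficulty is that the chase can equate two nulls and use this equality later. It therefore computes binary relations on tuples, whereas the automata techniques for boundedness apply to monadic recursion. We prove that a scheme which ever needs such an equality is unbounded, and that this situation can be detected. For the remaining schemes the recursion is monadic and can be analyzed on trees.

*Organization.* Section 2 defines the chase and the states that we build from labelled graphs. Section 3 deals with equalities between nulls. Section 4 gives the algorithm and states the lower bound, and Section 5 lists open questions. The automata constructions and the proof of the lower bound are in the appendix.

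## 2 Preliminaries

A **scheme** consists of a finite set $U$ of attributes, a family $\mathbf R$ of nonempty subsets of $U$ that covers $U$, and a set $F$ of functional dependencies (FDs) $K\to A$, where $K\subseteq U$ and $A\in U$. We write $Y^+$ for the closure of $Y\subseteq U$ under $F$. A set $Y$ is **closed** if $Y=Y^+$. Intersections of closed sets are closed.

A **row** $t$ assigns a constant $t[A]$ to each attribute $A$ of its domain $\mathrm{dom}(t)$. We say that $t$ **holds** these attributes. A **state** is a finite family of rows with domains in $\mathbf R$. Repeated rows are allowed and do not affect any window.

A **completion** of a state extends every row to $U$ so that $F$ is satisfied. Equivalently, for all rows $s,t$, the set $d(s,t)$ of attributes on which their extensions agree is closed. A state is **consistent** if it has a completion.

The **chase** maintains an equivalence relation $\sim_A$ on the rows for each attribute $A$. Initially, distinct rows are related if they hold the same constant in $A$. We write $s\sim_K t$ if $s\sim_B t$ for all $B\in K$. A step picks an FD $K\to A$ and rows $s\sim_K t$, and merges the $\sim_A$-classes of $s$ and $t$. The result is the least family of equivalence relations that contains the initial one and respects $F$. The classes of $\sim_A$ are the symbols in column $A$ of the usual representative instance, and the classes without a holder of $A$ are its nulls. Induction on the steps gives two facts.

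- **(C1)** If $s\sim_A t$, then $A\in d(s,t)$ in every completion.
- **(C2)** If $s\sim_A t$ and $s\ne t$, then $A\in \mathrm{dom}(s)^+\cap\mathrm{dom}(t)^+$.

A row $t$ **obtains** $A$ if $t\sim_A s$ for some row $s$ that holds $A$. In a consistent state the obtained value $s[A]$ is unique, by (C1). The **window** $[X](r)$ of a consistent state $r$ consists of the tuples of values obtained by those rows that obtain every attribute of $X$.

A scheme is **bounded** if there is a number $k$ such that, for every consistent state $r$ and every $X\subseteq U$, each tuple of $[X](r)$ belongs to $[X](r')$ for a substate $r'$ with at most $k$ rows. One can equivalently bound the number of chase steps needed for each tuple. Indeed, $k$ steps mention at most $2k$ rows, and the chase of $k$ rows makes at most $k|U|$ merges.

**Lemma 2.** *A scheme is bounded iff there is a number $k$ such that, whenever a row of a consistent state obtains an attribute, it does so in a substate with at most $k$ rows.*

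*Proof.* For the "if" part take the union of at most $|U|$ such substates. Conversely, let $t$ obtain $A$ and put $X=\mathrm{dom}(t)\cup\{A\}$. In a substate of bounded size, some row $u$ obtains the same values on $X$ as $t$. After adding $t$ to this substate we have $u\sim_{\mathrm{dom}(t)}t$. By (C2), $A\in\mathrm{dom}(t)^+$, so $u\sim_A t$. ∎

We will compare the chase with a weaker procedure based on extension joins [9]. Suppose that rows $s,t$ of a consistent state hold the same constants on a set $K$, that $A\in K^+$, and that $s$ holds $A$ while $t$ does not. An **extension step** adds $A$ to the domain of $t$, with the value $s[A]$.

Every completion remains a completion after such a step. A step stays available until its attribute has been added. Hence applying the steps exhaustively gives a unique result. We write $\kappa(t)$ for the final domain of $t$, and say that $t$ **learns** the attributes in $\kappa(t)$. Put
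$$\sigma(s,t)=\big(\kappa(s)\cap\kappa(t)\cap d(s,t)\big)^+ .$$
Since no further step is possible,
$$\sigma(s,t)\subseteq d(s,t)\qquad\text{and}\qquad \sigma(s,t)\cap\kappa(s)=\sigma(s,t)\cap\kappa(t). \tag{1}$$

A row obtains every attribute that it learns. We call a scheme **direct** if the converse holds in all its consistent states.

**Example 3.** Let $\mathbf R=\{AC,\,AB,\,BCE,\,D\}$ and $F=\{A\to D,\ B\to D,\ CD\to E\}$. Consider the rows $t=(a,c)$, $u=(a,b)$ and $s=(b,c,e)$. No extension step applies. The chase derives $t\sim_D u\sim_D s$ and then $t\sim_E s$. Thus $t$ obtains $E$ through a null, and the scheme is not direct.

A **diagram** is a finite graph in which every edge is labelled with a closed set and every vertex has a domain in $\mathbf R\cup\{\emptyset\}$. Vertices with empty domain are **blank**. An **$A$-path** is a path all of whose labels contain $A$. We write $d(u,v)$ for the set of attributes $A$ such that $u$ and $v$ are joined by an $A$-path.

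A diagram defines a state with one row for each non-blank vertex $v$. For $A\in\mathrm{dom}(v)$, the constant $v[A]$ is the set of vertices reachable from $v$ by $A$-paths. If all sets $d(u,v)$ are closed, the same formula defines a completion. In particular, every tree defines a consistent state, because in a tree $d(u,v)$ is the intersection of the labels on the path from $u$ to $v$.

**Lemma 4.** *Let $t$ be a row of a consistent state $r$. There are a rooted tree diagram and a domain-preserving map $h$ from its vertices to the rows of $r$, sending the root to $t$, such that:*

1. *every edge $uv$ has the label $\sigma(h(u),h(v))$;*
2. *if $v$ learns $A$ in a substate $S$ of the tree, then $h(v)$ learns $A$ in $h(S)$;*
3. *the root learns exactly $\kappa(t)$.*

*Proof.* Suppose that the extension steps in $r$ stop after $m$ parallel rounds. The vertices are the sequences $t_0t_1\dots t_j$ of rows with $t_0=t$ and $j\le m$, ordered by prefix. The map $h$ returns the last row, and the labels are defined by item 1.

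By (1), $d(u,v)\subseteq d(h(u),h(v))$. So $h$ maps an extension step to an extension step, or to a step whose attribute is already present. This gives item 2 and one inclusion of item 3.

For the other inclusion, we show by induction on $i$ that a vertex $v$ of depth at most $m-i$ learns everything that $h(v)$ has after $i$ rounds. Suppose that in round $i$ the row $h(v)$ gets $A$ from a row $s$ using a set $K$. Let $u$ be the child of $v$ with $h(u)=s$. By induction, $v$ learns $K$ and $u$ learns $K\cup\{A\}$. The label of $uv$ contains $K$, so $v$ learns $A$. ∎

## 3 Equalities between nulls

In this section we show that bounded schemes are direct. The proof uses a finite description of the ways in which the chase can relate two rows.

Let $\mathcal K$ be the family of all sets $\kappa(t)$, where $t$ ranges over the rows of all consistent states. Consider triples $(Y,Z,Y')$ with $Y,Y'\in\mathcal K$ and $Z$ closed. Such a triple is **safe** if $Z\cap Y=Z\cap Y'$. Intuitively, two rows that have learned $Y$ and $Y'$ gain no constant by agreeing on $Z$. Safety is preserved when $Z$ is replaced with a closed subset.

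**Definition 5.** The set of **links** is the least set of triples closed under the following rules.

- *Base.* If $K\subseteq Y\cap Y'$ and $(Y,K^+,Y')$ is safe, then it is a link.
- *Series.* If $(Y,Z_1,Y'')$ and $(Y'',Z_2,Y')$ are links, then so is $(Y,Z_1\cap Z_2,Y')$.
- *Parallel.* If $(Y,Z_1,Y')$ and $(Y,Z_2,Y')$ are links and $(Y,(Z_1\cup Z_2)^+,Y')$ is safe, then it is a link.

An **obstruction** is a pair of links $(Y,Z_1,Y')$, $(Y,Z_2,Y')$ such that, for $Z=(Z_1\cup Z_2)^+$, the triple $(Y,Z,Y')$ is not safe but $(Y,(Z\cap Y\cap Y')^+,Y')$ is safe.

All links are safe, and the reverse of a link is a link. In Example 3, the links $(AC,AD,AB)$ and $(AB,BD,BCE)$ give the link $(AC,D,BCE)$. It forms an obstruction with $(AC,C,BCE)$.

**Theorem 6.** *A scheme without an obstruction is direct. A scheme with an obstruction is unbounded. In particular, every bounded scheme is direct.*

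For the second statement we stretch a derivation until small sets of rows cannot see its cycles. We attach paths with alternating labels, an idea that goes back to Jónsson's representation of lattices by equivalence relations [11].

Fix $k\ge2$. An **ear** on an edge $f$ is a path between the ends of $f$ whose inner vertices are new. It consists of $2k+1$ consecutive **blocks**. Each block has two edges, one labelled $Z_1$ and the other $Z_2$. The sets $Z_1,Z_2$ are the same for all blocks of the ear, and $Z_1\cap Z_2$ must be contained in the label of $f$. A **web** is built from a single **root edge** by repeatedly adding ears. An edge may carry several ears.

**Lemma 7.** *For every set $S$ of at most $k$ vertices of a web, there is a subtree that contains $S$ and the root edge, and in which $d(u,v)$ is the same as in the web for all $u,v\in S$.*

*Proof.* The *interior* of a block consists of its middle vertex, its two edges, and everything built recursively on these edges. It meets the rest of the web only at the two ends of the block.

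An $A$-path can traverse a whole ear only if $A$ belongs to the label of the edge carrying that ear. So we can eliminate ears from a simple $A$-path, starting with the most recently added ones. It follows that the ends of a block are joined by an $A$-path through its interior only if $A\in Z_1\cap Z_2$.

Process the ears in the order in which they were added, skipping those already deleted. The blocks of the current ear have disjoint interiors, so one of these interiors avoids $S$. Delete it. If $A\in Z_1\cap Z_2$, the ends of the block remain joined by an $A$-path, through the rest of the ear and the edge that carries it. Otherwise no $A$-path crossed the interior. Hence $d$ does not change on the remaining vertices.

At the end, every surviving ear has been cut into two pendant paths. The remaining graph is therefore a tree. ∎

*Proof (of Theorem 6).* Assume first that there is no obstruction. Fix a consistent state and a completion. For rows $s,t$, consider all sets $Z\subseteq d(s,t)$ such that $(\kappa(s),Z,\kappa(t))$ is a link. By (1) and the base rule, $\sigma(s,t)$ is one of them.

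Let $Z_1,Z_2$ be two such sets and let $Z=(Z_1\cup Z_2)^+$. Then $Z\subseteq d(s,t)$, so
$$\big(Z\cap\kappa(s)\cap\kappa(t)\big)^+\subseteq\sigma(s,t).$$
The set on the left therefore gives a safe triple. As there is no obstruction, $(\kappa(s),Z,\kappa(t))$ is safe, and so it is a link. It follows that there is a largest such set, which we denote by $Z(s,t)$.

Write $s\approx_A t$ if $s=t$ or $A\in Z(s,t)$. This relation is symmetric, and it is transitive by the series rule. The relations $\approx_A$ respect $F$ because the sets $Z(s,t)$ are closed. They contain the initial relations of the chase because $\sigma(s,t)\subseteq Z(s,t)$. Thus $\sim_A$ is contained in $\approx_A$. If $t\sim_A s$ and $s$ holds $A$, safety gives $A\in\kappa(t)$. The scheme is direct.

Now assume that $(Y,Z_1,Y')$ and $(Y,Z_2,Y')$ form an obstruction, and let $Z=(Z_1\cup Z_2)^+$. By symmetry, we may assume that there is an attribute $A\in (Z\cap Y')\setminus Y$. For each $k\ge2$ we construct a consistent state in which a row obtains $A$, but does not obtain it in any substate with at most $k$ rows. By Lemma 2, this proves unboundedness.

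*The construction.* We build a web whose vertices are coloured with members of $\mathcal K$. Let $e=(P,W,P')$ be a link. Let $uv$ be an edge whose ends have the colours $P,P'$ and whose label contains $W$. We *expand* $uv$ along $e$ by induction on a derivation of $e$.

- For the base rule, do nothing.
- For the parallel rule, expand $uv$ along both premises.
- For the series rule with premises $(P,W_1,P'')$ and $(P'',W_2,P')$, add an ear on $uv$. Colour the ends of its blocks alternately with $P$ and $P'$, and the middle vertices with $P''$. In each block, label the edge at the end coloured $P$ with $W_1$, and the other edge with $W_2$. Expand every new edge along the corresponding premise.

Start with a root edge $xy$ labelled $Z$, where $x$ has colour $Y$ and $y$ has colour $Y'$. Expand it along both links of the obstruction.

Next, for each vertex $v$ of the web choose a row $t$ of some consistent state such that $\kappa(t)$ is the colour of $v$. Attach a copy of the tree given by Lemma 4 for $t$, identifying its root with $v$. Colour each vertex $w$ of this tree with $\kappa(h(w))$.

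Every vertex now has a domain, which is contained in its colour. Every vertex of the web learns all attributes of its colour. Every edge other than $xy$ is safe, in the sense that its label and the colours of its ends form a safe triple. For the attached trees this follows from (1).

The conclusion of Lemma 7 holds for the whole diagram: apply the lemma to the web vertices at which the members of $S$ are attached, and keep the trees at the surviving vertices. Taking $|S|=2$ shows that all sets $d(u,v)$ are closed. So the diagram defines a consistent state.

*The row $x$ obtains $A$.* We claim that $u\sim_W v$ whenever $uv$ has been expanded along $(P,W,P')$. For the base rule, $W=K^+$ and both rows learn $K$. They learn the same values, because $K$ is contained in the label of $uv$. For the series rule, use transitivity along the ear. For the parallel rule, use the FDs.

Consequently $x\sim_Z y$. Since $y$ learns $A$, the row $x$ obtains $A$.

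*Small substates do not suffice.* Let $S$ be a set of at most $k$ rows containing $x$. Take a subtree that contains $S$ and $xy$ and preserves $d$ on $S$. In this tree replace the label of $xy$ with $(Z\cap Y\cap Y')^+$. By the definition of an obstruction, all edges are now safe.

For $u,v\in S$, write $u\approx_B v$ if they are joined by a $B$-path in the relabelled tree. These are equivalence relations that respect $F$. We check that they contain the initial relations of the chase.

Suppose that $u$ and $v$ hold the same constant in $B$. Before the relabelling, the tree path between them was a $B$-path. If it avoids $xy$, it still is one. Otherwise $B\in Z$. Moreover, $B$ belongs to the colours of $u$ and $v$, and safety carries it along the path to the colours of both $x$ and $y$. Thus $B\in Z\cap Y\cap Y'$, and again $u\approx_B v$.

So if $x$ obtained $A$ in $S$, an $A$-path of safe edges would join $x$ to a vertex whose colour contains $A$. This would give $A\in Y$, a contradiction. ∎

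## 4 Boundedness

We can now prove the main result.

**Theorem 8.** *Boundedness of database schemes with functional dependencies is decidable in 2-ExpTime.*

We encode tree diagrams as rooted trees in which every node has at most two children. A node is labelled with its domain and with the label of the edge to its parent; at the root the latter is ignored. Every tree diagram can be encoded in this way without changing its state. It suffices to split vertices of high degree, using blank nodes and edges labelled $U$.

Write $T'\le T$ if $T'$ is obtained from $T$ by making some nodes blank. This corresponds to taking a substate. The **weight** of a tree is its number of non-blank nodes. For $A\in U$, let $L_A$ be the set of trees whose root is non-blank and learns $A$. It is upward closed under $\le$.

The following two lemmas are proved in Appendix A. By an automaton we mean a nondeterministic bottom-up tree automaton.

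**Lemma 9.** *Automata for $L_A$ and for its complement can be computed in time doubly exponential in the size of the scheme.*

**Lemma 10.** *Given automata for an upward closed language $L$ and for its complement, one can decide in polynomial time whether the $\le$-minimal members of $L$ have bounded weight. If they do, a bound can be computed (not necessarily in polynomial time).*

The use of automata and pumping for boundedness is due to Cosmadakis et al. [6]. Mazowiecki, Ochremiak and Witkowski [14] run automata for a query and for its complement side by side to get a doubly exponential procedure on trees, and we use the same device. Minimal tree-shaped witnesses were used for guarded rules by Barceló et al. [2].

*Proof (of Theorem 8).* We first compute $\mathcal K$. By Lemma 4, a nonempty set $Y$ is in $\mathcal K$ iff some tree belongs to $L_A$ for all $A\in Y$ and to no $L_A$ with $A\notin Y$. This is an emptiness test for a product of $|U|$ automata from Lemma 9. The product has doubly exponential size.

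There are at most $2^{3|U|}$ triples, so from $\mathcal K$ we can compute the links and look for an obstruction in exponential time. If we find one, the scheme is unbounded by Theorem 6. Otherwise it is direct.

We claim that a direct scheme is bounded iff, for every $A$, the minimal members of $L_A$ have bounded weight.

Suppose that the scheme is bounded, and take $k$ from Lemma 2. The root of a tree in $L_A$ obtains $A$ in a substate with at most $k$ rows. By directness, it also learns $A$ there. Making all other nodes blank gives a member of $L_A$ of weight at most $k$.

Conversely, suppose that the minimal members have weight at most $k$. Let a row $t$ of a consistent state obtain $A$. By directness it learns $A$, so the tree from Lemma 4 belongs to $L_A$. Take a minimal member below it. By item 2 of Lemma 4, its non-blank nodes are mapped to at most $k$ rows among which $t$ learns $A$. By Lemma 2 the scheme is bounded.

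It remains to apply Lemma 10 to the automata from Lemma 9. ∎

The proof also yields nonrecursive expressions for the windows. An **extension join** is an expression $E\bowtie\pi_{K\cup\{A\}}(E')$, where $K$ is a set of attributes of $E$ and $A\in K^+$.

**Corollary 11.** *Given a bounded scheme and a set $X\subseteq U$, one can compute a finite union of projections of nested extension joins that returns $[X](r)$ on every consistent state $r$.*

*Proof.* Lemma 10 gives a number $k$ such that every tuple of a window is produced by extension steps within $k|U|$ rows. This takes at most $k|U|^2$ steps. Take the projections on $X$ of all extension joins nested to at most this depth whose attributes include $X$. Their union contains $[X](r)$. The converse inclusion holds because an extension join of subsets of windows is again a subset of a window. ∎

Finally, the problem is provably intractable. The reduction is given in Appendix B.

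**Theorem 12.** *Boundedness of database schemes with functional dependencies is coNExpTime-hard.*

## 5 Conclusions

Boundedness of database schemes with functional dependencies is decidable. In a bounded scheme the chase can be replaced with extension steps, and nonrecursive expressions for all windows can be computed.

Two questions remain. First, we do not know the exact complexity, which lies between coNExpTime and 2-ExpTime. Second, we have considered boundedness of the scheme, that is, of all its windows. One may also ask whether a single given window of an unbounded scheme is bounded. An obstruction need not affect that window, so Theorem 6 does not answer this question.

## A Automata

### A.1 Proof of Lemma 9

We use two-way alternating tree automata that accept by finite runs, together with the following known result.

**Proposition 13** ([6], see also [17]). *From a two-way alternating automaton on finite trees of fixed rank one can compute, in exponential time, nondeterministic bottom-up automata for its language and for the complement.*

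It suffices to describe a two-way alternating automaton of exponential size for $L_A$. Its main states are the sets $Y\subseteq U$. In state $Y$ at a node $v$, it may do one of the following.

- (a) Accept, if $v$ is non-blank and $Y\subseteq\mathrm{dom}(v)$.
- (b) Move to a neighbour along an edge whose label contains $Y$.
- (c) Change the state to a superset of $Y$.
- (d) Choose $B\in Y$ and $K\subseteq Y\setminus\{B\}$ with $B\in K^+$, and branch universally to the states $Y\setminus\{B\}$ and $K\cup\{B\}$.

An auxiliary copy of each state is used to check the label after a downward move.

We claim that the automaton accepts from $(v,Y)$ iff $Y\subseteq\kappa(w)\cap d(v,w)$ for some non-blank node $w$.

The implication from left to right is proved by induction on the run. Only (d) needs an argument. Let $w$ be the witness for $Y\setminus\{B\}$ and $w'$ the witness for $K\cup\{B\}$. Both rows learn $K$, and $K\subseteq d(w,w')$. So $w$ learns $B$, and $B\in d(w,w')$. As $B\in d(v,w')$, we get $B\in d(v,w)$. Thus $w$ is a witness for $Y$.

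For the converse, we show by induction on the extension steps that the automaton accepts from every non-blank $w$ in the state equal to the current domain of $w$. Initially this follows from (a). Suppose that $w$ gets $B$ from $w'$ using $K$. Then $K\cup\{B\}\subseteq d(w,w')$. The automaton applies (d), moves to $w'$ in the state $K\cup\{B\}$ by (b), and applies (c). Both branches accept by induction. The claim follows by further applications of (b) and (c).

A root with domain $R\neq\emptyset$ learns $A$ iff $A\in R^+$ and some row learns $R\cup\{A\}$ and agrees with the root on this set. So the automaton for $L_A$ checks that $R\ne\emptyset$ and $A\in R^+$, and enters the state $R\cup\{A\}$. ∎

### A.2 Proof of Lemma 10

Let $\mathcal A$ recognize $L$ and let $\mathcal N$ recognize its complement. A *context* is a tree with one hole. It *takes* a state $q$ to $q'$ if there is a run on it with $q$ at the hole and $q'$ at the root. The order $\le$ extends to contexts, and $C^\circ$ denotes $C$ with all nodes made blank.

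A **pattern** consists of a state $p$ of $\mathcal A$, states $\alpha,\beta$ of $\mathcal N$, a tree $E$, and contexts $D$, $C$ and $C'\le C$ such that:

- $E$ has a run ending in $p$ and a run ending in $\alpha$;
- $C$ takes $p$ to $p$, $\alpha$ to $\alpha$, and $\beta$ to $\beta$;
- $C'$ takes $\alpha$ to $\beta$;
- $D$ takes both $p$ and $\beta$ to accepting states.

This resembles the criterion of Weber and Seidl for unbounded ambiguity [18].

For fixed $p,\alpha,\beta$, the existence of $E$, of $D$ and of the pair $C,C'$ are three emptiness tests for products of at most four automata. In the last test, one copy of $\mathcal N$ guesses which nodes are made blank. So the existence of a pattern can be decided in polynomial time. We show that a pattern exists iff the minimal members of $L$ have unbounded weight.

Given a pattern, the tree $T_m=DC^mE$ is in $L$ for every $m$. If $T'\le T_m$ has weight less than $m$, then one copy of $C$ is entirely blank in $T'$. Hence $T'\le DC^iC'C^jE$ for some $i,j$. The latter tree is accepted by $\mathcal N$, so $T'\notin L$. Thus every minimal member of $L$ below $T_m$ has weight at least $m$.

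For the converse, define the *profile* of a context $C$ to be the triple of state relations given by $\mathcal A$ on $C$, by $\mathcal N$ on $C$, and by $\mathcal N$ on $C^\circ$. There are finitely many profiles, and they compose as contexts do.

Let $T$ be a minimal member of $L$ of weight $w$. Descend from the root, always choosing a child of greatest weight. The weight of the current subtree decreases strictly at least $\log_2(w+1)-1$ times. This factors $T$ into as many contexts of positive weight, followed by a tree.

If $w$ exceeds a computable threshold, Ramsey's theorem lets us regroup the factors as
$$T=D_0C_1C_2C_3E_0,$$
where $C_1,C_2,C_3$ have positive weight and the same idempotent profile. By minimality, $D_0C_1C_2^\circ C_3E_0\notin L$. Put $B=C_1$. Comparing profiles, we see that $\mathcal A$ accepts $D_0BE_0$ and $\mathcal N$ accepts $D_0BB^\circ BE_0$.

If an idempotent relation on a finite set contains $(q,q')$, then it contains $(q,z)$, $(z,z)$ and $(z,q')$ for some $z$. Apply this to the occurrence of $B$ in the first run to get $p$. Apply it to the lower and upper occurrences of $B$ in the second run to get $\alpha$ and $\beta$. These states form a pattern with
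$$E=BE_0,\qquad C=BBB,\qquad C'=BB^\circ B,\qquad D=D_0B .$$
If there is no pattern, the threshold is the required bound. ∎

## B Proof of Theorem 12

### B.1 The reduction

We use a form of satisfiability for the Bernays–Schönfinkel class (cf. [12]). The input is a nonempty set $\Phi$ of clauses over one predicate $P$ of arity $n\ge1$. Its variables are $x_1,\dots,x_m$. Each $x_j$ occurs in $\Phi$ and has a nonempty range $V_j\subseteq\{0,1\}$. The question is whether some $P\subseteq\{0,1\}^n$ makes all clauses true under all assignments.

This problem is NExpTime-hard, by reduction from tiling an exponentially large square. Variables with singleton ranges serve as constants. Let $P(\tau,\bar u,\bar v)$ say that the tile with code $\tau$ is at position $(\bar u,\bar v)$. One clause requires a tile at every position, and unit clauses prescribe the initial tiles. Horizontal conflicts are excluded by the clauses
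$$\neg P(\tau,\bar z01^i,\bar v)\vee\neg P(\tau',\bar z10^i,\bar v)$$
for all $i$ and all incompatible $\tau,\tau'$. Vertical conflicts are excluded in the same way.

We construct in polynomial time a scheme that is unbounded iff $\Phi$ is satisfiable. Its long derivations will pass through a sequence of stages. A stage is activated when the attributes $G$ and $H$ become connected in it. To activate the next stage, it must contain a literal for every instance of every clause. Two complementary literals activate a stage at once.

We use $\gamma$ for clauses and $\lambda$ for occurrences of literals. A *slot* is a pair $s=(\lambda,i)$ with $1\le i\le n$. It *carries* the variable at position $i$ of $\lambda$. The attributes are
$$G,\ H,\ M,\ E,\ Y,\ D,\ D',\ B_i,\ C_i,\ L_s,\ D_\lambda,$$
together with the *tokens* $T_*$, $T_\gamma$, $T_{s,b}$ for $b\in\{0,1\}$, and $T_{j,b}$ for $b\in V_j$. Define
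$$
\begin{aligned}
I_j&=\{H,M,B_1,\dots,B_n\}\cup\{L_s: s\text{ carries one of }x_1,\dots,x_j\} &&(0\le j\le m),\\
J_\lambda&=\{G,D_\lambda,L_{(\lambda,1)},\dots,L_{(\lambda,n)}\},\ \text{ with } M\text{ added if }\lambda\text{ is negative},\\
N_j&=\{T_{j+1,b}:b\in V_{j+1}\} &&(0\le j<m),\\
N_m&=\{T_\gamma:\gamma\in\Phi\},\\
K(T_{j,b})&=I_{j-1}\cup N_j\cup\{T_{s,b}:s\text{ carries }x_j\},\\
K(T_\gamma)&=I_m\cup\{T_*\},\\
Q_j&=\textstyle\bigcup_{T\in N_j}K(T)&&(0\le j\le m).
\end{aligned}
$$
With $s=(\lambda,i)$, the FDs are
$$
\begin{gathered}
G\to H,\qquad H\to G,\qquad EM\to H,\\
GL_s\to B_i,\qquad GB_i\to C_i,\qquad GC_1\dots C_n\to E,\\
GL_s\to T_{s,b},\qquad J_\lambda\to T_*,\qquad K(T)\to T\ \ (T\in N_0\cup\dots\cup N_m),\\
D'N_0\to Y,\qquad DY\to E .
\end{gathered}
$$
The relation schemes are listed below. An *$H$-row* holds $H$ but not $G$, and a *$G$-row* holds $G$ but not $H$.

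| Kind | Name | Attributes |
|---|---|---|
| $H$-rows | $\mathrm{Root}$ | $Q_0\cup\{E,Y,D'\}$ |
| | $\mathrm{Var}_{j,b}$, for $b\in V_j$ | $Q_j\cup\{E,T_{j,b}\}$ |
| | $\mathrm{Sel}_\lambda$, for $\lambda$ in $\gamma$ | $I_m\cup\{E,D_\lambda,T_\gamma\}$ |
| $G$-rows | $\mathrm{Bit}_{s,0}$ | $\{G,L_s,B_i,T_{s,0}\}$ |
| | $\mathrm{Bit}_{s,1}$ | $\{G,L_s,C_i,T_{s,1}\}$ |
| | $\mathrm{Lit}_\lambda$ | $J_\lambda\cup\{T_*\}$, with $E$ added if $\lambda$ is positive |
| | $\mathrm{Out}$ | $\{G,M,D,Y\}$ |
| other | $\mathrm{Mid}$ | $N_0\cup\{D',D,E\}$ |
| | $\mathrm{Start}$ | $\{G,H\}$ |

The attributes $M,D,D',D_\lambda,L_s$ occur on no right-hand side. Distinct rows are related on them only if they hold the same constant. We use two further properties.

- **(P1)** If $A\notin\{G,H\}$ and a relation scheme $R$ does not contain $A$, then at most one FD for $A$ has its left-hand side within $R^+$.
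- **(P2)** Order the attributes other than $G,H$ as follows: those on no right-hand side, the $B_i$, the $C_i$, the $T_{s,b}$, $T_*$, $N_m,\dots,N_0$, $Y$, $E$. The left-hand side of an FD for any of these attributes contains only $G$, $H$ and earlier attributes.

For (P1), only $B_i$, $T_*$ and $E$ have several FDs. Every $H$-row holds $B_i$, and every other row holds at most one attribute $L_{(\lambda,i)}$ for a given $i$. Every row holds at most one $D_\lambda$. Only Mid and Out contain $D$, and their closures contain no $C_i$.

### B.2 Tracing the chase

Fix a consistent state and a run of the chase. At the end of the run $\sim_G$ and $\sim_H$ coincide, and we call their equivalence classes simply **classes**. Each Mid row forms a class on its own. By (C1), the rows of one class that hold $G$ hold the same constant in it, and likewise for $H$.

A class is **joined** at a given moment if it contains a Start row, or if one of its $G$-rows is related to one of its $H$-rows by $\sim_G$ or $\sim_H$. In the next three lemmas, $\sim$ and "obtains" refer to a given moment of the run.

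**Lemma 14.** *Let $A\notin\{G,H\}$.*

1. *If $t$ obtains $A$ but does not hold it, then $t\sim_K t'$ for some FD $K\to A$ and some holder $t'$ of $A$.*
2. *If $u\sim_A t$ and $u\neq t$, then either $u\sim_K t$ for an FD $K\to A$, or each of $u,t$ is a holder of $A$ or is related to one as in item 1. In the second case the two holders have the same constant in $A$.*
3. *There is a number $c$, depending only on the scheme, such that every relation $u\sim_A t$ can be rederived from at most $c$ rows and at most $c$ current relations on $G$ or $H$. If $A\notin\{Y,E\}$, these relations can be chosen within the classes of $u$ and $t$.*

*Proof.* Related rows are connected by a simple path whose edges are initial equalities or chase steps. At a row that does not hold $A$, the incident edges are chase steps. By (C2) and (P1), they use the same FD. So a single FD is used from an end of the path up to the first holder, or along the whole path if it contains no holder. Transitivity and (C1) give items 1 and 2.

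Item 3 follows from item 2 by induction along the order in (P2). For its last part, note that an FD for an attribute outside $\{G,H,Y,E\}$ has $G$ or $H$ on its left-hand side, and has neither $Y$ nor $E$ there. ∎

**Lemma 15.** *Suppose that a Root row $\rho$ obtains all of $N_0$. Then its class is joined. If $\Phi$ is unsatisfiable, then $\rho$ is related on $H$ to a $G$-row in a substate with at most $2n+3$ rows.*

*Proof.* Fix an assignment $a$, and put $t_0=\rho$. We find rows $t_1,\dots,t_m$ such that $t_j$ is a $\mathrm{Var}_{j,a_j}$ row, is related to $t_{j-1}$ on $I_{j-1}$, and obtains $N_j$ and all $T_{s,a_j}$ with $s$ carrying $x_j$.

The row $t_{j-1}$ obtains $T=T_{j,a_j}$ without holding it. By Lemma 14, it is related on $K(T)$ to a holder $t_j$ of $T$. By (C2), $t_j$ is a $\mathrm{Var}_{j,a_j}$ row. Indeed, any other holder is a Mid row, whose closure lacks $H$, or a row built on $Q_{j-2}$, whose closure lacks $L_s$ for the slots carrying $x_{j-1}$. Since $t_{j-1}$ holds $K(T)$, the row $t_j$ obtains all of $K(T)$.

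The same argument gives the following rows. In each case, the other holders of the token lack one of the required attributes $L_s$ or $D_\lambda$.

- For each slot $s$ carrying $x_j$, a $\mathrm{Bit}_{s,a_j}$ row related to $t_j$ on $G$ and $L_s$.
- For each clause $\gamma$, a $\mathrm{Sel}_\lambda$ row, with $\lambda$ in $\gamma$, that is related to $t_m$ on $I_m$ and obtains $T_*$.
- For each of these $\mathrm{Sel}_\lambda$ rows, a $\mathrm{Lit}_\lambda$ row related to it on $J_\lambda$.

All these rows are in the class of $\rho$, and the first item shows that this class is joined.

In a completion, the rows $t_j$ and the Sel rows agree with $\rho$ on $H,M$ and all $B_i$. Hence they agree with it on $G$, all $C_i$ and $E$. By the FDs $GL_s\to B_i$ and $GB_i\to C_i$, a Bit row for a slot $(\lambda,i)$ agrees with $\rho$ on $B_i$ and $C_i$. Likewise, every Lit row agrees with $\rho$ on all $B_i$, all $C_i$ and $E$. A negative Lit row also holds $\rho[M]$.

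We have selected a literal from every instance of every clause. If $\Phi$ is unsatisfiable, two selected instances are complementary. Let $u$ be the Lit row of the negative one and $u'$ that of the positive one. Take the substate consisting of $\rho$, $u$, $u'$ and the $2n$ Bit rows for the slots of these two instances.

All $G$-rows of this substate hold the same constant in $G$. For each $i$, the rows $u$ and $u'$ either both obtain $B_i$ or both obtain $C_i$, with equal values. In both cases the chase derives $u\sim_{C_i}u'$. It then derives $u\sim_E u'$. Since $u'[E]=\rho[E]$ and $u[M]=\rho[M]$, it derives $u\sim_H\rho$. ∎

**Lemma 16.** *Consider a class without a Start row, just before the step that joins it. It contains a $G$-row $u$ and an $H$-row $v$ with $u[M]=v[M]$, and there is a row $u'$ with $u'[E]=v[E]$, such that one of the following holds.*

- *(i) The row $u$ is a negative Lit row, $u'$ is a positive Lit row, and they are related on $G,C_1,\dots,C_n$.*
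- *(ii) The row $u$ is an Out row, $u'$ is a Mid row, and they are related on $D$ and $Y$. Moreover, $u'$ is related on $D'$ and $N_0$ to a Root row $\rho$.*

*Proof.* The joining step cannot use $G\to H$ or $H\to G$. So it applies $EM\to H$ to a $G$-row $u$ and an $H$-row $v$, both holding $M$. The row $v$ holds $E$. The row $u$ is a negative Lit row or an Out row, so it obtains $E$ without holding it. Lemma 14 gives a holder $u'$ of $E$, and $u'[E]=v[E]$ by (C1).

If $u$ is a Lit row, the FD used is $GC_1\dots C_n\to E$. The class is not yet joined, so $u'$ is a $G$-row. Hence it is a positive Lit row.

If $u$ is an Out row, the FD used is $DY\to E$. Then $u'$ holds $D$ and $E$, so it is a Mid row. It obtains $Y$ from $u$. By Lemma 14 it is related on $D'$ and $N_0$ to a holder of $Y$, which must be a Root row. ∎

### B.3 Correctness

**If $\Phi$ is unsatisfiable, the scheme is bounded.** Below, "small" means of size bounded in terms of the scheme alone. We show that every class that is ever joined has a small *certificate*. This is a Start row of the class, or a substate in which a $G$-row and an $H$-row of the class become related on $G$ and $H$.

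Two $G$-rows of a class, or two of its $H$-rows, become related on $G$ and $H$ without the help of other rows. Given a certificate, any two rows of the class become related in the substate obtained by adding them to it.

Consider a joined class without a Start row, and apply Lemma 16.

In case (i), Lemma 14(3) rederives the relations $u\sim_{C_i}u'$ from boundedly many rows and relations on $G$ or $H$ within the class. The class is not yet joined at that moment, so each of the latter relations needs only its own two rows. Adding $v$ gives a small certificate.

In case (ii), the row $\rho$ obtains $N_0$. By Lemma 15, its class has a certificate with at most $2n+3$ rows. By Lemma 14(3), the relations between $u'$ and $\rho$ on $D'$ and $N_0$ can therefore be derived in a small substate. We have $u[Y]=\rho[Y]$ by (C1). After adding $u$ and $v$, the chase derives $u\sim_Y u'$, then $u\sim_E u'$, and then $u\sim_H v$. This is again a small certificate.

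Thus every relation on $G$ or $H$ can be derived in a small substate. By Lemma 14(3), the same holds for all other attributes. The scheme is bounded by Lemma 2.

**If $\Phi$ is satisfiable, the scheme is unbounded.** Let $P$ satisfy $\Phi$, and let $k\geq1$. For $1\le h\le k+1$ and an assignment $a$, define a tuple $w_{h,a}$ over $U$. It has the value $(h,a_j)$ in $L_s$ if $s$ carries $x_j$, and the value $h$ in all other attributes.

*Stage $h$* contains, for every $a$, the projections of $w_{h,a}$ on the following relation schemes:

- Root and all $\mathrm{Var}_{j,a_j}$;
- $\mathrm{Bit}_{s,a_j}$ for all $j$ and all slots $s$ carrying $x_j$;
- $\mathrm{Sel}_\lambda$ and $\mathrm{Lit}_\lambda$ for all $\lambda$ that are true in $P$ under $a$.

Add the Start row $(1,1)$ to stage 1. For $1\le h\le k$, add two further rows. The Mid row $\mu_h$ has the value $h$ in $D'$ and $N_0$, and $h+1$ in $D$ and $E$. The Out row, which we count in stage $h+1$, has the value $h$ in $Y$, and $h+1$ in $G,M,D$.

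This state is consistent. Complete each projection, and the Start row, with a tuple $w_{h,a}$ that extends it. These tuples satisfy $F$, since no $L_s$ occurs on a right-hand side. Complete $\mu_h$ with $Y=h$, and the Out row of stage $h+1$ with $H=E=h+1$. Use fresh values in all remaining positions. The only FDs that compare a Mid or Out row with another row are $D'N_0\to Y$, $DY\to E$ and the three FDs for $G$ and $H$. They are satisfied. This completion also shows that no class meets two stages.

Suppose that the class of the Root row of stage $h$ is joined. Then all rows of the stage become related on $G$ and $H$. Each Sel row obtains $T_*$. Each $\mathrm{Var}_{m,b}$ row obtains all $T_\gamma$, because $P$ satisfies $\Phi$. Using the Bit rows and descending induction on $j$, each $\mathrm{Var}_{j,b}$ row obtains $N_j$, and the Root row obtains $N_0$.

If $h\le k$, then $\mu_h$ obtains $Y$, and the next Out row obtains $E$. The FD $EM\to H$ relates this Out row to the Root row of stage $h+1$, whose class is thus joined. Stage 1 contains a Start row, so by induction the Root row of stage $k+1$ obtains $G$.

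Now consider any substate in which this row obtains $G$. We claim that case (i) of Lemma 16 does not occur in it. Define the *$i$-th bit* of a $G$-row holding an attribute $L_{(\lambda,i)}$ to be the second component of its value there. Take two such rows in a class that is not yet joined, and apply Lemma 14(2).

- Suppose that they are related on $B_i$. Either they are related on some $L_s$ with $s=(\lambda,i)$, or each is equal to, or related on $G$ and $L_s$ to, a $G$-row holding $B_i$. Such a holder is a $\mathrm{Bit}_{s,0}$ row. In both cases their $i$-th bits are equal.
- Suppose that they are related on $C_i$. Either they are related on $B_i$, or each is equal to, or related on $B_i$ to, a $\mathrm{Bit}_{s,1}$ row of the class. By the previous item, their $i$-th bits are again equal.

The bits of a positive Lit row form a tuple in $P$, and the bits of a negative Lit row form a tuple outside $P$. So such rows cannot be related on all $C_i$, which proves the claim.

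Therefore a class in stage $h+1$ can be joined only through case (ii). This requires the row $\mu_h$, and the Root row of stage $h$ must obtain $N_0$. By Lemma 15, the class of that row is joined as well. By descending induction, the substate contains all of $\mu_1,\dots,\mu_k$. Since $k$ was arbitrary, the scheme is unbounded by Lemma 2. ∎
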